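\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{d_W}
\newcommand{\PP}{\mathcal{P}_1}

\title{Majorization by Hemispheres \& Random Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Paul Creutz: an $L$-Lipschitz map from the circle to a metric space with a contracting barycenter map has an $L$-Lipschitz extension to the hemisphere. The extension is obtained by averaging over a random projection of the hemisphere onto its boundary. Two applications of Crofton's formula show that this projection preserves all distances in expectation. The same argument proves the theorem for spheres of every dimension.
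\end{abstract}

\maketitle

\section{Introduction}

\subsection{A Lipschitz Extension Theorem}
Reshetnyak's theorem \cite{Res68} majorizes closed curves in Hadamard spaces by convex plane domains. Paul Creutz discovered that round hemispheres play a similar role for all spaces with a contracting barycenter map, see section~\ref{sec:bary} for the definition. Among these are the Banach spaces and, more generally, the complete spaces with a conical geodesic bicombing, see \cite[Section~2]{Cre20}.

For $n\geq 1$ let
\[
H^{n+1}:=\{(x,z)\in\R^{n+1}\times\R \ :\ |x|^2+z^2=1,\ z\geq 0\},
\]
and identify its boundary with the unit sphere $S^n\subset\R^{n+1}$. Both spaces carry their intrinsic metric, which is the angle $d(P,Q)=\angle(P,Q)\in[0,\pi]$.

\begin{Thm}\label{thm:main}
Suppose that the metric space $X$ has a contracting barycenter map, and let $n\geq1$. Then every $L$-Lipschitz map $\eta:S^n\to X$ extends to an $L$-Lipschitz map $f:H^{n+1}\to X$.
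\end{Thm}

The case $n=1$ is Creutz's theorem \cite[Theorem~1.1]{Cre20}, and the purpose of this note is to prove it simply. The dimension plays no role in the argument. We have not found the case $n\geq2$ in the literature, except for special targets such as Hadamard spaces, for which it follows from the Kirszbraun theorem of Urs Lang and Viktor Schroeder \cite{LS97}.

\subsection{Applications}
The case $n=1$ is the source of the sharp quadratic isoperimetric constant $\frac1{2\pi}$ and of the resulting H\"older exponents for minimal discs in \cite[Sections~4 and~5]{Cre20}. We do not repeat those deductions. We do recover Creutz's embedding theorem \cite[Proposition~1.5]{Cre20}, again in every dimension.

\begin{Cor}\label{cor:embedding}
The map $P\mapsto\delta_P$ from $S^n$ to the Wasserstein $1$-space $\PP(S^n)$ extends to an isometric embedding $\iota:H^{n+1}\to\PP(S^n)$.
\end{Cor}

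A second consequence concerns extensions to the closed Euclidean unit ball $B^{n+1}$. It lowers the dimension-free constant $\sqrt3$ that Giuliano Basso obtained by coning in \cite[Section~7]{Bas23b}.

\begin{Cor}\label{cor:ball}
Suppose that $X$ has a contracting barycenter map and that $\eta:S^n\to X$ is $L$-Lipschitz for the Euclidean distance. Then $\eta$ extends to a $\frac{\pi}{2}L$-Lipschitz map $B^{n+1}\to X$.
\end{Cor}

\subsection{The proof}
Let $g$ and $h$ be independent standard Gaussian vectors in $\R^{n+1}$. Define a random linear map $A:\R^{n+1}\times\R\to\R^{n+1}$, and for $P\in H^{n+1}$ a random point $\rho(P)\in S^n$, by
\begin{equation}\label{eq:def}
A(x,z):=|h|\,x+z\,g,\qquad \rho(P):=\frac{AP}{|AP|}.
\end{equation}

\begin{Pro}\label{pro:key}
For each $P\in H^{n+1}$ the point $\rho(P)$ is almost surely defined, and it equals $P$ if $P\in S^n$. For all $P,Q\in H^{n+1}$,
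\[
\E\, d(\rho(P),\rho(Q))=d(P,Q).
\]
\end{Pro}

Theorem~\ref{thm:main} follows by letting $f(P)$ be the barycenter of the law of $\eta(\rho(P))$. This last step is not new. It belongs to the method of James R.~Lee and Assaf Naor \cite{LN05}, see also \cite{Oht09} and \cite{AP20}, and Creutz uses it as well.

What Proposition~\ref{pro:key} replaces is all of \cite[Section~3]{Cre20}, which contains the only earlier proof we know. There one first classifies the measures on $S^1$ that have the right distances to all Dirac measures, a step later generalized by Basso \cite{Bas23a}. One then picks explicit densities and computes their mutual distances using the solution of the transport problem on the circle by Carlos Cabrelli and Ursula Molter \cite{CM95}. This leads to a case analysis and to monotonicity estimates in spherical trigonometry. Here the points $\rho(P)$ are defined on one probability space, so their laws come with couplings, and no density has to be computed.

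The only tool is the simplest case of Crofton's formula: a random hyperplane separates two vectors with probability proportional to their angle. Two known ideas are close to our construction. Projection onto the boundary of a cell from a random center goes back to the deformation theorem of Herbert Federer and Wendell Fleming \cite{FF60}. Also, a matrix with independent standard Gaussian entries preserves angles in expectation; see \cite{GKZ21} for a more general statement. Such a matrix does not fix the points of $S^n$. The point of \eqref{eq:def} is that $A$ is a positive multiple of the identity on $\R^{n+1}\times\{0\}$, and yet pulls back a uniformly random hyperplane to a uniformly random hyperplane.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains the definitions, the deduction of Theorem~\ref{thm:main} from Proposition~\ref{pro:key}, and Crofton's formula. Proposition~\ref{pro:key} is proved in section~\ref{sec:proj} and the two corollaries in section~\ref{sec:cor}. None of the proofs relies on the works cited above.

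\section{Barycenter maps \& random hyperplanes}\label{sec:prelim}

\subsection{Barycenter maps}\label{sec:bary}
For a metric space $X$ let $\PP(X)$ be the set of separably supported Borel probability measures on $X$ with finite first moment. It is metrized by
\[
\W(\mu,\nu):=\inf_K\int_{X\times X}d(p,q)\,\mathrm{d}K(p,q),
\]
where $K$ runs through the \emph{couplings} of $\mu$ and $\nu$, that is, the probability measures on $X\times X$ with marginals $\mu$ and $\nu$. A \emph{contracting barycenter map} is a $1$-Lipschitz map $b:\PP(X)\to X$ with $b(\delta_p)=p$ for all $p\in X$. In a Banach space the mean is such a map.

\begin{proof}[Proposition~\ref{pro:key} $\Rightarrow$ Theorem~\ref{thm:main}]
For $P\in H^{n+1}$ let $\mu_P$ be the law of $\eta(\rho(P))$. It is supported in the compact set $\eta(S^n)$ and so belongs to $\PP(X)$. Put $f(P):=b(\mu_P)$. If $P\in S^n$, then $\mu_P=\delta_{\eta(P)}$ and hence $f(P)=\eta(P)$. For $P,Q\in H^{n+1}$ the joint law of $\eta(\rho(P))$ and $\eta(\rho(Q))$ is a coupling of $\mu_P$ and $\mu_Q$. Therefore
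\begin{align*}
d(f(P),f(Q))\leq\W(\mu_P,\mu_Q)&\leq\E\,d\bigl(\eta(\rho(P)),\eta(\rho(Q))\bigr)\\
&\leq L\cdot\E\,d(\rho(P),\rho(Q))=L\cdot d(P,Q).\qedhere
\end{align*}
\end{proof}

\subsection{Random hyperplanes}
The following form of Crofton's formula is classical, see for instance \cite[Lemma~3.2]{GW95}.

\begin{Lem}\label{lem:crofton}
Let $m\geq2$ and let $\xi$ be a random vector in $\R^m$ that is either standard Gaussian or uniformly distributed on the unit sphere. Then for all nonzero $v,w\in\R^m$,
\[
\angle(v,w)=\pi\cdot\Prob\bigl(\langle\xi,v\rangle\langle\xi,w\rangle<0\bigr).
\]
\end{Lem}

\begin{proof}
Project $\xi$ orthogonally to a $2$-dimensional subspace containing $v$ and $w$. This changes neither inner product. The projection is almost surely nonzero, and its direction is uniform on the unit circle by rotation invariance. The directions whose inner products with $v$ and $w$ have opposite signs form two disjoint arcs, each of length $\angle(v,w)$.
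\end{proof}

\section{Projecting $H^{n+1}$ onto $S^n$}\label{sec:proj}

\begin{proof}[Proof of Proposition~\ref{pro:key}]
Let $P=(x,z)\in H^{n+1}$. Almost surely $h\neq0$. If $z=0$, then $AP=|h|x$ and so $\rho(P)=P$. If $z>0$, then $AP\neq 0$ almost surely, because $g$ has a density and is independent of $h$.

Put $u:=h/|h|$. We make two observations.
\begin{enumerate}
\item \emph{$u$ is uniform on $S^n$ and independent of $A$.} Indeed, the direction of a standard Gaussian vector is uniform and independent of its length. So $u$, $|h|$ and $g$ are independent, and $A$ is a function of $|h|$ and $g$.
\item \emph{The vector $\xi:=A^{\mathsf T}u=(h,\langle g,u\rangle)$ is standard Gaussian in $\R^{n+2}$.} Indeed, conditionally on $h$ the vector $u$ is a fixed unit vector, so $\langle g,u\rangle$ is standard normal whatever the value of $h$.
\end{enumerate}
By (1) we may apply Lemma~\ref{lem:crofton} to $u$ conditionally on $A$, and by (2) we may apply it to $\xi$. This gives
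\begin{align*}
\E\,d(\rho(P),\rho(Q))=\E\,\angle(AP,AQ)&=\pi\cdot\Prob\bigl(\langle u,AP\rangle\langle u,AQ\rangle<0\bigr)\\
&=\pi\cdot\Prob\bigl(\langle\xi,P\rangle\langle\xi,Q\rangle<0\bigr)=d(P,Q).\qedhere
\end{align*}
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{Rem}
The map $\rho$ has a plain geometric meaning. The kernel of $A$ meets $H^{n+1}$ in the point $Y=(-g,|h|)/\sqrt{|g|^2+|h|^2}$, and $\rho(P)$ is the point where the geodesic from $Y$ through $P$ reaches the boundary. For $n=1$ the variables $|g|^2$ and $|h|^2$ are independent with the same exponential law, so $|g|^2/(|g|^2+|h|^2)$ is uniform on $[0,1]$. In Creutz's setting the recipe is therefore to choose a uniformly random point of the flat unit disc, lift it vertically to the hemisphere, and project radially from there.
\end{Rem}

\section{Isometric embeddings \& Euclidean balls}\label{sec:cor}

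\begin{proof}[Proof of Corollary~\ref{cor:embedding}]
Let $\iota(P)$ be the law of $\rho(P)$. By Proposition~\ref{pro:key} we have $\iota(P)=\delta_P$ for $P\in S^n$, and $\W(\iota(P),\iota(Q))\leq d(P,Q)$ for all $P,Q\in H^{n+1}$.

For the reverse inequality let $P\neq Q$ and choose $C\in S^n$ with
\[
d(C,Q)=d(C,P)+d(P,Q).
\]
If $P\in S^n$, take $C=P$. Otherwise the great circle through $P$ and $Q$ meets $H^{n+1}$ in a half circle with endpoints on $S^n$, and we take the endpoint $C$ for which $P$ lies between $C$ and $Q$. Since $\rho(C)=C$, the triangle inequality and Proposition~\ref{pro:key} show that every coupling $K$ of $\iota(P)$ and $\iota(Q)$ satisfies
\begin{align*}
\int d(p,q)\,\mathrm{d}K(p,q)&\geq\E\,d(C,\rho(Q))-\E\,d(C,\rho(P))\\
&=d(C,Q)-d(C,P)=d(P,Q).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
Chords are no longer than arcs, so $\eta$ is also $L$-Lipschitz for the angular metric. Let $f$ be the extension given by Theorem~\ref{thm:main}. Define a smooth map $\phi:B^{n+1}\to H^{n+1}$ by
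\[
\phi(r\theta):=\left(\sin\left(\tfrac{\pi r}{2}\right)\theta,\ \cos\left(\tfrac{\pi r}{2}\right)\right),\qquad r\in[0,1],\ \theta\in S^n.
\]
Its differential keeps radial and tangential vectors orthogonal, and stretches them by the factors $\frac\pi2$ and $\frac1r\sin\frac{\pi r}{2}\leq\frac\pi2$ respectively. As the ball is convex, $\phi$ is $\frac\pi2$-Lipschitz. It fixes $S^n$ pointwise, so $f\circ\phi$ is the required extension.
\end{proof}

\end{document}
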